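\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\sep}{\operatorname{Sep}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathfrak{X}}

\title[Thickness and divergence of the separating curve graph]{The order of thickness and the divergence of the separating curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

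\begin{abstract}
We prove that the separating curve graph of a surface with genus at least 3 and one boundary component is thick of order exactly 2, and that the fastest divergence of a pseudo-Anosov axis in this graph is exactly cubic. Our methods determine the order of thickness of any hierarchical graph of multicurves in terms of its witnesses. They also show that the Weil--Petersson metric for the once-punctured genus 2 surface has exactly cubic divergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,b}$ be a compact, connected, orientable surface of genus $g$ with $b$ boundary components. The separating curve graph $\sep(S)$ is the subgraph of the curve graph $\C(S)$ spanned by the separating curves. Vokes showed that it is hierarchically hyperbolic, and that it is hyperbolic when $b\geq 3$ \cite{Vok}. For $g\geq 3$, Russell showed that it is relatively hyperbolic when $b$ is $0$ or $2$ \cite{Rus}. In the remaining case $b=1$, Russell and Vokes ruled out relative hyperbolicity by proving that $\sep(S_{g,1})$ is thick of order at most 2 \cite{RV1}. They later proved that every hierarchical graph of multicurves is hyperbolic, relatively hyperbolic, thick of order 1, or thick of order at most 2 \cite{RV2}. In both papers, the number 2 is only an upper bound.

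The model for these results is the pants graph of $S_{2,1}$, which is quasi-isometric to Teichm\"uller space with the Weil--Petersson metric \cite{Bro}. Brock and Masur showed that it is thick of order at most 2 \cite{BM}, and Sultan showed that the order is exactly 2 \cite{Sul2}. A finer invariant is divergence, which measures the cost of travelling around a large ball. Behrstock and Dru\c{t}u asked whether this pants graph has quadratic divergence \cite[Question 4.19]{BD}. Sultan showed that its divergence is superquadratic and at most cubic \cite{Sul1}. To our knowledge, the exact rate has remained open.

We obtain sharp results for both invariants. For $\phi\in\mcg(S)$, write $\bar\phi$ for the mapping class of the closed surface obtained by capping the boundary.

\begin{theorem}\label{thm:sep}
Let $S=S_{g,1}$ with $g\geq 3$.
\begin{enumerate}
\item $\sep(S)$ is thick of order exactly 2.
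\item The axis in $\sep(S)$ of every pseudo-Anosov $\phi$ has at most cubic divergence.
\item If $\bar\phi$ is pseudo-Anosov, then the axis of $\phi$ has exactly cubic divergence.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in (3), since the axis of a point pushing pseudo-Anosov has at most quadratic divergence (Proposition~\ref{prop:upper}). We do not compute the rate for every $\phi$ with $\bar\phi$ reducible. We measure divergence along axes because the divergence function of $\sep(S)$, a supremum over all triples of vertices, is infinite (Remark~\ref{rem:infinite}). For the pants graph this supremum is finite, and we determine it.

\begin{theorem}\label{thm:wp}
The pants graph of $S_{2,1}$ has exactly cubic divergence. Hence so does the Teichm\"uller space of $S_{2,1}$ with the Weil--Petersson metric.
\end{theorem}

Theorem~\ref{thm:sep}(1) is a case of a general criterion. A \emph{witness} for a graph of multicurves is a connected subsurface, other than a pair of pants, that is cut by every vertex. Join two witnesses when they are disjoint, and call a component of the resulting graph a \emph{class} if it contains an edge. Each witness $U$ has a product region $P(\partial U)$, described in Section~\ref{sec:graphs}.

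\begin{theorem}\label{thm:criterion}
A hierarchical graph of multicurves is thick of order at most 1 if and only if there is a class $\Omega$ such that $\bigcup_{U\in\Omega}P(\partial U)$ is coarsely dense.
\end{theorem}

By \cite[Theorem 1.1]{RV2}, a hierarchical graph of multicurves that is neither hyperbolic nor relatively hyperbolic is therefore thick of order exactly 2 precisely when it has no such class. This recovers Sultan's thickness theorem, and it settles a second family for which \cite{RV2} gives only the upper bound.

\begin{corollary}\label{cor:nonsep}
Let $g\geq2$ be even and $b\geq1$. A hierarchical graph whose vertices are all the non-separating multicurves on $S_{g,b}$ with $g/2+1$ components is thick of order exactly 2.
\end{corollary}

Our lower bounds use \emph{walls}, which are preimages of bands in the curve graphs of witnesses. They are modelled on hyperplanes in cube complexes, whose crossing patterns control divergence in work of Levcovitz \cite{Lev}. Related constructions appear in \cite{BHS3,PSZ}. Walls can cross only when their witnesses are disjoint, and this confines an efficient detour around a ball to a single class. For the cubic bound, we embed the graph in a product of two hyperbolic spaces. At each depth $h$ this assigns to a detour a path in the curve graph of the capped surface. Averaging over $h$, we find that one unit of progress along this path costs about $R^2$ when the ball has radius $R$. The upper bounds use the capping map and point pushing, following \cite{BM,Sul1,RV1}.

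Sections~\ref{sec:prelim} and~\ref{sec:graphs} contain background, and Section~\ref{sec:walls} introduces walls. We prove the results on thickness in Section~\ref{sec:thick} and those on divergence in Section~\ref{sec:div}.

\section{Preliminaries}\label{sec:prelim}

Curves are essential and non-peripheral, subsurfaces are essential and connected, and both are taken up to isotopy. We write $\partial U$ for the multicurve formed by the boundary curves of $U$ that do not lie in $\partial S$. A multicurve \emph{cuts} $U$ if it cannot be isotoped off $U$. Two subsurfaces \emph{overlap} if they are neither disjoint nor nested. Mapping classes need not fix $\partial S$ pointwise.

Let $\Sigma$ be the closed surface obtained by capping $\partial S$ with disks. For a multicurve $m$ on $S$, let $F(m)$ consist of the images in $\Sigma$ of its curves that remain essential. If $b=1$ and $g\geq2$, all curves remain essential and $F\colon\C(S)\to\C(\Sigma)$ is 1-Lipschitz. In this case the kernel of $\phi\mapsto\bar\phi$ is the point pushing subgroup $\Push(S)$.

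\begin{definition}[Thickness \cite{BDM,BD}]\label{def:thick}
A family $\A$ of metric spaces is \emph{uniformly wide}, or \emph{uniformly thick of order 0}, if the following hold.
\begin{itemize}
\item There is $\lambda$ such that each point of each $A\in\A$ is within $\lambda$ of a bi-infinite $(\lambda,\lambda)$-quasi-geodesic in $A$.
\item No ultralimit of members of $\A$, with any base points and any scaling constants tending to infinity, has a cut point.
\end{itemize}
A space is \emph{thick of order at most $n$} if there are a constant $C$ and a family of subsets, uniformly thick of order at most $n-1$ in the induced metric, with two properties. Their $C$-neighborhoods cover the space, and any two are joined by a finite sequence of members in which consecutive $C$-neighborhoods have unbounded intersection. It is thick of order \emph{exactly} $n$ if $n$ is least possible.
\end{definition}

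As in \cite{RV1}, order 0 refers to all asymptotic cones. We make no claim about the variant that tests only one scaling sequence. Uniformity is necessary, since adding a point to a set does not change its asymptotic cones. The order 0 pieces in \cite{BM,RV1,RV2} are product regions from finitely many orbits, so the upper bounds proved there hold in the sense above.

\begin{definition}[Divergence]
Let $\phi$ be a pseudo-Anosov acting on a graph of multicurves, let $x$ be a vertex, and let $\rho>0$. The \emph{divergence of the axis of $\phi$} is the function sending $r$ to the least length of a path from $\phi^{-r}x$ to $\phi^r x$ that avoids the ball $B(x,\rho r)$.

The \emph{divergence} of a geodesic space \cite{DMS} sends $r$ to the supremum, over all $x,y,o$ with $d(x,y)\leq r$, of the infimal length of a path from $x$ to $y$ that avoids the ball about $o$ of radius $\rho\, d(o,\{x,y\})-\kappa$.

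Either function is \emph{exactly cubic} if, for all small $\rho$ and large $\kappa$, it lies between two positive multiples of $r^3$ for large $r$. Upper bounds are understood in the same way.
\end{definition}

These rates, and the order of thickness, are invariant under quasi-isometries (equivariant ones, in the case of axes).

We write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. We take $\delta$-hyperbolicity to include both $\delta$-slim triangles and the inequality
\begin{equation}\label{eq:gromov}
(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta .
\end{equation}
We will use two standard consequences.

\begin{lemma}\label{lem:hyp}
In a $\delta$-hyperbolic geodesic space, the following hold.
\begin{enumerate}
\item Let $f(z)=(z|q)_p$. If $z$ lies on a geodesic $[x,y]$, then
\[\min\{f(x),f(y)\}-2\delta\leq f(z)\leq\max\{f(x),f(y)\}+2\delta.\]
\item If $a>0$ and $e^{2a\delta}\leq2$, then $e^{-a(z_0|z_n)_o}\leq 2\sum_{i<n}e^{-a(z_i|z_{i+1})_o}$ for all $z_0,\dots,z_n$ with $n\geq1$.
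\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $(z|x)_p\geq(x|y)_p$, so two uses of \eqref{eq:gromov} give the lower bound. The upper bound follows by symmetry, as $f(z)=d(p,q)-(z|p)_q$. In (2), choose a term such that the terms before it, and the terms after it, each contribute at most half of the sum. Apply induction to these two parts and use \eqref{eq:gromov} twice.
\end{proof}

\section{Hierarchical Graphs of Multicurves}\label{sec:graphs}

A graph of multicurves $\G(S)$ is \emph{hierarchical} if it is connected, $\mcg(S)$ acts on it by automorphisms, adjacent vertices have bounded intersection number, and no witness is an annulus. Let $\X$ be its set of witnesses. Following \cite{Vok}, let $X$ be the graph whose vertices are the multicurves with no witness among their complementary components. An edge adds a curve, removes a curve, or replaces a curve by a neighbor in the curve graph of the complementary component of the remaining curves that contains it. Vokes proved that the inclusion $\G(S)\to X$ is a quasi-isometry, and that $X$ is hierarchically hyperbolic with respect to the subsurface projections to witnesses. We work in $X$ from now on and denote its metric by $d$. If $\G(S)$ is the pants graph, then $X=\G(S)$.

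For a multicurve $x$ cutting a witness $U$, let $\pi_U(x)$ be a chosen point of its subsurface projection to $\C(U)$. Write $d_U(x,y)$ for the distance between $\pi_U(x)$ and $\pi_U(y)$. Put $[t]_\sigma=t$ if $t\geq\sigma$, and $[t]_\sigma=0$ otherwise. There are constants $E\geq1$ and $\sigma_0$ such that the following hold for all witnesses $U,V$ and vertices $x,y$ \cite{MM1,MM2,Beh,Vok,BHS2}.
\begin{itemize}
\item $\C(U)$ is $E$-hyperbolic, and $d_U(x,y)\leq E$ if $x$ and $y$ are adjacent.
\item (Behrstock inequality) If $U$ and $V$ overlap, then $d_U(x,\partial V)\leq E$ or $d_V(x,\partial U)\leq E$.
\item (Bounded geodesic image) If $V\subsetneq U$ and $d_V(x,y)>E$, then every geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $E$ of $\pi_U(\partial V)$.
\item (Distance formula) For each $\sigma\geq\sigma_0$, the quantities $d(x,y)$ and $\sum_{U\in\X}[d_U(x,y)]_\sigma$ agree up to multiplicative and additive errors depending only on $\sigma$ and $X$.
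\item (Hierarchy paths) Some edge path from $x$ to $y$ is a uniform quasi-geodesic and projects to a uniform unparametrized quasi-geodesic in every $\C(U)$.
\end{itemize}

The \emph{product region} $P(m)$ of a multicurve $m$ is spanned by the vertices of $X$ that contain $m$. It is connected, because pants graphs are connected. By \cite[Section 4]{RV1}, it is quasi-isometric to a product with one factor for each component of $S\setminus m$, and a factor is unbounded exactly when that component is a witness. Moreover, a mapping class that is supported on a witness and pseudo-Anosov there has quasi-geodesic orbits in $X$.

Call $m$ \emph{wide} if at least two components of $S\setminus m$ are witnesses. There are finitely many orbits of multicurves, so the product regions of wide multicurves form a uniformly wide family.

Let $\D$ be the graph with vertex set $\X$ in which disjoint witnesses are adjacent. Thus the classes are the components of $\D$ that contain an edge.

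Our two \emph{main examples} are $\sep(S_{g,1})$ with $g\geq3$ and the pants graph of $S_{2,1}$. In the first, call a multicurve \emph{dividing} if it cuts $S$ into a copy of $S_{0,g+1}$ and a copy of $S_{0,g+2}$. In the second, call it dividing if it is a single separating curve. In both, a dividing multicurve $m$ is wide, and $F(m)$ cuts $\Sigma$ into two \emph{sides}.

\begin{lemma}\label{lem:examples}
In the main examples, the following hold.
\begin{enumerate}
\item For each class $\Omega$, there is a non-empty multicurve $\mu_\Omega$ on $\Sigma$ that is contained in $F(\partial U)$ for all $U\in\Omega$.
\item The graph $\D$ is bipartite.
\item If $m,m'$ are dividing and $F(m)=F(m')$, then there is a sequence of wide multicurves from $m$ to $m'$ in which, of any two consecutive terms, one contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ and $V$ be disjoint witnesses. We claim that $\partial U$ and $\partial V$ each contain a unique dividing multicurve, that these have the same image $\mu$ under $F$, and that $U$ and $V$ map into opposite sides of $\mu$.

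For $\sep(S_{g,1})$, the classification in \cite[Section 4]{RV1} says that $U$ and $V$ are planar, that $\partial U$ and $\partial V$ are dividing, and that they differ at most by a pair of curves cobounding a pair of pants with $\partial S$. This gives the claim. For the pants graph, $\chi(S_{2,1})=-3$ forces one of the two witnesses, say $U$, to be a one-holed torus. Then $V$ is $S\setminus U$, or is a one-holed torus or four-holed sphere in $S\setminus U$. In each case $\partial V$ has exactly one separating curve, and this curve equals $\partial U$ or cobounds a pair of pants with $\partial U$ and $\partial S$. Again the claim follows.

Thus $\mu$ is constant on each class, and the two sides of $\mu$ give a proper 2-coloring of the class. This proves (1) and (2). For $\sep(S_{g,1})$, part (3) is the connectedness of the fibers of $F$ proved in \cite[Section 5]{RV1}. For the pants graph, the fiber of $F$ over a curve is a tree \cite{KLS}. We take a path in this tree and insert the union of each pair of consecutive curves.
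\end{proof}

\section{Walls}\label{sec:walls}

In this section $X$ is the model of an arbitrary hierarchical graph of multicurves. Fix $M=100E$ and $\sigma=\max\{\sigma_0,16M\}$.

\begin{definition}[Walls]
Let $p,q$ be vertices of $X$. A \emph{wall from $p$ to $q$} is a pair $H=(U,t)$, where $U$ is a witness and $t$ is a multiple of $4M$ with $4M\leq t\leq d_U(p,q)-4M$. For a vertex $z$, put $f(z)=(\pi_U(z)|\pi_U(q))_{\pi_U(p)}$. We say that $z$ is \emph{before} $H$ if $f(z)<t-M$, \emph{beyond} $H$ if $f(z)>t+M$, and \emph{on} $H$ otherwise.

A wall \emph{separates} two vertices if one is before it and the other is beyond it. Two walls, possibly defined by different pairs of vertices, \emph{cross} if each of the four combinations of ``before'' and ``beyond'' is realized by some vertex.
\end{definition}

Note that $p$ is before $H$ and $q$ is beyond it. Since $f$ is 1-Lipschitz on $\C(U)$, a path with no vertex on $H$ stays on one side of $H$. If $d_U(p,q)\geq\sigma$, then at least $d_U(p,q)/8M$ walls from $p$ to $q$ have witness $U$.

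\begin{lemma}\label{lem:count}
There are constants $w$ and $C$ such that the following hold for all $p,q$.
\begin{enumerate}
\item Each vertex is on at most $w$ walls from $p$ to $q$.
\item Any two vertices $u,v$ of a hierarchy path from $p$ to $q$ are separated by at least $d(u,v)/C-C$ walls from $p$ to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $z$ is on at most one wall from $p$ to $q$ with a given witness $U$. If it is on one, then $p,z,q$ are pairwise at least $3M$ apart in $\C(U)$. Suppose this happens for overlapping witnesses $U$ and $V$. Two of $p,z,q$ satisfy the same alternative of the Behrstock inequality, so they are within $2E$ in $\C(U)$ or in $\C(V)$, a contradiction. A family of pairwise non-overlapping subsurfaces has size bounded in terms of $S$, which proves (1).

In (2), the points $\pi_U(u)$ and $\pi_U(v)$ lie uniformly close to a geodesic from $\pi_U(p)$ to $\pi_U(q)$. So $|f(u)-f(v)|$ equals $d_U(u,v)$ up to a uniform additive error. Once $d_U(u,v)$ exceeds a uniform threshold, at least $d_U(u,v)/8M$ walls with witness $U$ therefore separate $u$ from $v$. Now apply the distance formula with this threshold.
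\end{proof}

\begin{lemma}\label{lem:cross}
If two walls cross, then their witnesses are disjoint.
\end{lemma}

\begin{proof}
Let the witnesses be $U$ and $V$. Choose vertices $z_{ij}$ for $i,j\in\{0,1\}$, where $i$ records the side of the first wall and $j$ the side of the second. Vertices with different $i$ are more than $2M$ apart in $\C(U)$, and vertices with different $j$ are more than $2M$ apart in $\C(V)$. By Lemma~\ref{lem:hyp}(1), the geodesics $[z_{00},z_{01}]$ and $[z_{10},z_{11}]$ in $\C(U)$ are more than $2M-4E$ apart. So are $[z_{00},z_{10}]$ and $[z_{01},z_{11}]$ in $\C(V)$.

If $U=V$, both pairs of opposite sides of a geodesic quadrilateral are this far apart, which contradicts $E$-hyperbolicity. If $V\subsetneq U$, then by bounded geodesic image both $[z_{00},z_{01}]$ and $[z_{10},z_{11}]$ pass within $E$ of $\pi_U(\partial V)$, which is impossible. The case $U\subsetneq V$ is symmetric.

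Suppose $U$ and $V$ overlap. The vertices with $d_U(\cdot,\partial V)\leq E$ all have the same first index $i$, and those with $d_V(\cdot,\partial U)\leq E$ all have the same second index $j$. Then $z_{1-i,1-j}$ violates the Behrstock inequality.
\end{proof}

The next proposition shows that a detour made of few steps involves only one class.

\begin{proposition}\label{prop:oneclass}
There is $\epsilon>0$ with the following property. Let $B$ be the vertex set of a finite path containing $o$, and let $x_0,\dots,x_k$, with $k\geq1$, be vertices such that
\[|B|+k+d(x_i,x_{i+1})\leq\epsilon\, d(o,x_i)\qquad\text{for }0\leq i<k.\]
Consider the walls that separate two vertices of $B$ and also separate $x_i$ from $x_{i+1}$ for some $i$. If there are any, then their witnesses all lie in a single class.
\end{proposition}

\begin{proof}
Fix $i<k$. Let $Z$ consist of $B$, all of the $x_l$, and the vertices of a geodesic from $x_i$ to $x_{i+1}$. Then $|Z|\leq2\epsilon\, d(o,x_i)$ and $d(o,x_i)\geq1/\epsilon$. By Lemma~\ref{lem:count}, there are at least $d(o,x_i)/C-C$ walls from $o$ to $x_i$, and at most $w|Z|$ of them have a vertex of $Z$ on them. If $\epsilon$ is small, some wall $H_i$ from $o$ to $x_i$ has no vertex of $Z$ on it. Then $B$ is before $H_i$, both $x_i$ and $x_{i+1}$ are beyond it, and every $x_l$ is on one side of it.

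Let $I(H_i)$ be the set of $l$ such that $x_l$ is beyond $H_i$. Form a family $\mathcal H$ by keeping one wall for each of these sets that is maximal under inclusion. Suppose that distinct $H,H'\in\mathcal H$ have $I(H)\cap I(H')\neq\emptyset$. Neither set contains the other, and $o$ is before both walls, so $H$ and $H'$ cross. By Lemma~\ref{lem:cross}, their witnesses are adjacent in $\D$. Each pair $\{i,i+1\}$ lies in $I(H)$ for some $H\in\mathcal H$, so the witnesses of $\mathcal H$ lie in one component of $\D$.

Finally, suppose a wall separates two vertices of $B$ and separates $x_i$ from $x_{i+1}$. These four vertices show that it crosses any $H\in\mathcal H$ with $\{i,i+1\}\subseteq I(H)$. So its witness is adjacent in $\D$ to the witness of $H$.
\end{proof}

\section{Thickness of the Separating Curve Graph}\label{sec:thick}

We now prove Theorem~\ref{thm:criterion}. The main task is to attach a class to each wide subset of $X$, in a way that is respected by unbounded coarse intersection. Fix a uniformly wide family $\A$ of subsets of $X$. Constants in this section may depend on $\A$, but not on a particular member.

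\begin{lemma}\label{lem:chain}
For all $\theta>0$ and $\Lambda\geq1$ there is $N$ with the following property. Let $R\geq N$, $o\in X$ and $x,y\in A\in\A$, with $d(o,x)$ and $d(o,y)$ in $[R,\Lambda R]$. Then there are points $x=x_0,\dots,x_k=y$ of $A$, with $1\leq k\leq N$, such that $d(o,x_i)\geq R/N$ and $d(x_i,x_{i+1})\leq\theta\, d(o,x_i)$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample for each $N$, rescale it by $1/R$, and take an ultralimit based at the points $x$. We obtain a subset $A_\omega$ of an asymptotic cone of $X$, and points $x_\omega,y_\omega\in A_\omega$ different from $o_\omega$. The space $A_\omega$ is infinite and has no cut point. Hence $A_\omega\setminus\{o_\omega\}$ is connected, whether or not $o_\omega$ lies in $A_\omega$.

On this set, the relation $d(u,v)<\theta\min\{d(o_\omega,u),d(o_\omega,v)\}$ generates an equivalence relation whose equivalence classes are open. So a finite chain of related points joins $x_\omega$ to $y_\omega$. For $\omega$-almost every $N$, this chain lifts to one with the stated properties, a contradiction.
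\end{proof}

\begin{definition}
A class $\Omega$ \emph{$\eta$-dominates} a pair of vertices $(p,q)$ if
\[\sum_{U\in\X\setminus\Omega}[d_U(p,q)]_\sigma\leq\eta\, d(p,q).\]
\end{definition}

\begin{lemma}\label{lem:stable}
There is $\eta>0$ such that the following holds whenever $n=d(p,q)$ is sufficiently large and $\Omega$ $\eta$-dominates $(p,q)$.
\begin{enumerate}
\item Some $U\in\Omega$ has $d_U(p,q)\geq\sigma$.
\item If $d(p,p')\leq\eta n$, $d(q,q')\leq\eta n$, and $\Omega'$ $\eta$-dominates $(p',q')$, then $\Omega'=\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the distance formula when $\eta$ is small. For (2), the triangle inequality gives
\[[d_U(p,q)]_{3\sigma}\leq3\bigl([d_U(p,p')]_\sigma+[d_U(p',q')]_\sigma+[d_U(q',q)]_\sigma\bigr).\]
If $\Omega\neq\Omega'$, then every witness lies outside one of them. Use the domination of $(p,q)$ for the witnesses outside $\Omega$, and the inequality above for those in $\Omega$. This gives $\sum_U[d_U(p,q)]_{3\sigma}\leq C\eta n+C$, with $C$ independent of $\eta\leq1$. For small $\eta$ and large $n$, this contradicts the distance formula with threshold $3\sigma$.
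\end{proof}

Fix this $\eta$, and say simply that $\Omega$ \emph{dominates} $(p,q)$. By part (2), a pair at large distance has at most one dominating class.

\begin{proposition}\label{prop:dominate}
There is $R_0$ such that, if $p,q\in A\in\A$ and $d(p,q)\geq R_0$, then some class dominates $(p,q)$.
\end{proposition}

\begin{proof}
Let $n=d(p,q)$, and let $\beta$ be a hierarchy path from $p$ to $q$. All constants below are independent of $n$, which we take large. Fix a small $\rho>0$ with $16Mw\rho\leq\eta/2$. Let $\beta'$ be obtained from $\beta$ by removing a segment of length $\lfloor\rho n\rfloor$ from each end.

There are $R$, proportional to $n$, and $\Lambda$ such that each vertex $o$ of $\beta'$ has $d(o,p),d(o,q)\in[R,\Lambda R]$. Lemma~\ref{lem:chain}, with $\theta=\epsilon/3$, gives a constant $N$ and, for each such $o$, a chain from $p$ to $q$ with at most $N$ steps. Choose a small $\tau>0$ such that $2\tau n+1\leq\epsilon R/3N$ for large $n$. We may also assume $N\leq\epsilon R/3N$. Divide $\beta'$ at vertices $u_0,\dots,u_s$ into segments with lengths between $\tau n/2$ and $\tau n$. The number $s$ is bounded, and we may assume $s\geq2$.

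For $0<j<s$, let $B_j$ be the subpath from $u_{j-1}$ to $u_{j+1}$. Proposition~\ref{prop:oneclass} applies to $B_j$ and the chain chosen for $o=u_j$. A wall from $p$ to $q$ that has no point of this chain on it separates two consecutive points of the chain. So there is a class $\Omega_j$ that contains the witnesses of all but at most $w(N+1)$ of the walls from $p$ to $q$ separating two vertices of $B_j$.

By Lemma~\ref{lem:count}(2), more than $2w(N+1)$ walls from $p$ to $q$ separate $u_j$ from $u_{j+1}$. Hence $\Omega_j=\Omega_{j+1}$, and all the $\Omega_j$ equal a single class $\Omega$.

Consider a wall from $p$ to $q$ that has on it no $u_j$ and no vertex of the two removed segments. Then $u_0$ is before it and $u_s$ is beyond it, so it separates some $u_j$ from $u_{j+1}$. Thus the number of walls from $p$ to $q$ with witness outside $\Omega$ is at most $2w\rho n+O(1)$. It follows that
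\[\sum_{U\notin\Omega}[d_U(p,q)]_\sigma\leq8M\bigl(2w\rho n+O(1)\bigr)\leq\eta n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose first that $\bigcup_{U\in\Omega}P(\partial U)$ is coarsely dense for some class $\Omega$. Each $\partial U$ with $U\in\Omega$ is wide. If $U,V\in\Omega$ are disjoint, then $P(\partial U)\cap P(\partial V)=P(\partial U\cup\partial V)$ is unbounded. Since $\Omega$ is connected, $X$ is thick of order at most 1.

Conversely, suppose that the family $\A$ exhibits $X$ as thick of order at most 1. Enlarge $R_0$ so that Lemma~\ref{lem:stable} applies to pairs at distance at least $R_0$.

\begin{claim}\label{claim:type}
There is $R_1$ such that, for each $p\in A\in\A$, a single class $\Omega(A,p)$ dominates all pairs $(p,q)$ with $q\in A$ and $d(p,q)\geq R_1$.
\end{claim}

\begin{proof}
By the quasi-geodesic condition in Definition~\ref{def:thick}, $A$ has a point whose distance from $p$ lies in $[R,2R]$ for every $R$ above a uniform bound. It therefore suffices to compare points $q,q'\in A$ whose distances from $p$ lie in $[R,4R]$, with $R\geq R_1$. Apply Lemma~\ref{lem:chain} with $o=p$, $\theta=\eta$ and $\Lambda=4$, and take $R_1\geq NR_0$. By Proposition~\ref{prop:dominate}, each pair $(p,x_i)$ along the resulting chain has a dominating class. By Lemma~\ref{lem:stable}(2), consecutive classes agree.
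\end{proof}

Let $A,A'\in\A$ have unbounded coarse intersection, allowing $A=A'$, and let $p\in A$ and $p'\in A'$. There are points $q\in A$ and $q'\in A'$ at bounded distance from each other and arbitrarily far from $p$ and $p'$. Lemma~\ref{lem:stable}(2) gives $\Omega(A,p)=\Omega(A',p')$. By the chaining condition, all the classes $\Omega(A,p)$ equal one class $\Omega$.

It remains to show that each $p\in A\in\A$ is uniformly close to $P(\partial U)$ for some $U\in\Omega$. Choose $q\in A$ with $R_1\leq d(p,q)\leq2R_1$. By Lemma~\ref{lem:stable}(1), some $U\in\Omega$ has $d_U(p,q)\geq\sigma$. Let $V$ be a witness cut by $\partial U$, so that $V$ overlaps $U$ or properly contains it. The Behrstock inequality or bounded geodesic image gives $d_V(p,\partial U)\leq d_V(p,q)+E$, which is uniformly bounded.

Now let $x$ be the gate of $p$ in $P(\partial U)$ \cite[Section 5]{BHS2}. This is a vertex containing $\partial U$ whose projections to the witnesses not cut by $\partial U$ are uniformly close to those of $p$. Then $d_V(p,x)$ is uniformly bounded for every witness $V$, so $d(p,x)$ is uniformly bounded by the distance formula.
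\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(1) and Corollary~\ref{cor:nonsep}]
These graphs are thick of order at most 2 by \cite{RV1} and \cite{RV2}. We check two properties:
\begin{itemize}
\item $F(x)$ is non-empty for every vertex $x$ of $X$;
\item for each class $\Omega$, some curve of $\Sigma$ lies in $F(\partial U)$ for all $U\in\Omega$.
\end{itemize}
Given these, $F$ defines a coarsely Lipschitz map $X\to\C(\Sigma)$. Its image is unbounded by equivariance, but it is bounded on $\bigcup_{U\in\Omega}P(\partial U)$. No such union is coarsely dense, so Theorem~\ref{thm:criterion} shows that the order is not at most 1.

In the main examples, the first property holds because $b=1$, and the second is Lemma~\ref{lem:examples}(1). In the setting of Corollary~\ref{cor:nonsep}, a largest non-separating multicurve disjoint from a subsurface of genus $h$ has $g-h$ components. So the witnesses are the subsurfaces of genus at least $g/2$. If $F(x)$ were empty, then $S\setminus x$ would have a component of genus $g$, which is a witness. Finally, two disjoint witnesses both have genus exactly $g/2$. After capping, each has a single essential boundary curve, and these two curves are isotopic in $\Sigma$. This gives the second property.
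\end{proof}

\section{Divergence}\label{sec:div}

From now on, $X$ is the model of one of the two main examples.

\subsection{The lower bound}

We will show that a path avoiding a ball of radius $R$ pays about $R^2$ for each unit of progress in $\C(\Sigma)$. To define this progress, we pass to two hyperbolic quotients of $X$.

Fix a proper coloring of $\D$ by $\{1,2\}$. For $c\in\{1,2\}$, let $\X_c$ consist of the witnesses that are isolated in $\D$ or have color $c$. No two elements of $\X_c$ are disjoint, and $S\in\X_c$. The set $\X\setminus\X_c$ is closed under passing to smaller witnesses. Indeed, if $V\subseteq U$ and $U$ has a neighbor in $\D$, then this is also a neighbor of $V$, so $V$ has the same color as $U$.

We use two results of Behrstock, Hagen and Sisto. First, coning off the factors associated to a set of domains that is closed under nesting yields a hierarchically hyperbolic space, with the same projections to the remaining domains \cite[Proposition 2.4]{BHS1}. Second, a hierarchically hyperbolic space with no pair of orthogonal domains is hyperbolic \cite[Section 2]{BHS3}. (The structure in \cite{Vok} also includes disjoint unions of witnesses as domains. These have uniformly bounded curve graphs, and here they are orthogonal to nothing, since $\D$ has no triangles.)

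Coning off $\X\setminus\X_c$ thus gives a $\delta$-hyperbolic graph $X_c$, with the same vertices as $X$ and with metric $d_c\leq d$. The distance formula and hierarchy paths in $X_c$, together with the Morse lemma, give the following.
\begin{enumerate}
\item[(F1)] There is $K\geq1$ such that $d\leq K\max\{d_1,d_2\}+K$.
\item[(F2)] For $U\in\X_c$, the map $\pi_U\colon X_c\to\C(U)$ is uniformly coarsely Lipschitz. It sends each geodesic uniformly Hausdorff close to a geodesic between the images of its endpoints. In particular, it coarsely preserves centers of triangles and the order of points along a geodesic.
\item[(F3)] For each $D$, if $d_c(x,y)$ is sufficiently large, then $d_U(x,y)\geq D$ for some $U\in\X_c$.
\end{enumerate}

Fix a vertex $o$, and write $(x|y)^c$ for the Gromov product in $X_c$ based at $o$. No constants below depend on $o$.

\begin{definition}[Location at depth $h$]
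For a vertex $x$ and an integer $h\geq0$, let $x^c(h)$ be the vertex at distance $\min\{h,d_c(o,x)\}$ from $o$ on a chosen geodesic from $o$ to $x$ in $X_c$. The \emph{location} $\lambda_h(x)\in\C(S)$ is whichever of $\pi_S(x^1(h))$ and $\pi_S(x^2(h))$ is closer to $\pi_S(o)$, with ties broken arbitrarily.
\end{definition}

\begin{lemma}\label{lem:location}
If $(x|y)^c\geq h$ for at least one $c$, then $\lambda_h(x)$ and $\lambda_h(y)$ are uniformly close.
\end{lemma}

\begin{proof}
Write $|z|=d_S(o,z)$. Let $v$ be a center of the triangle in $\C(S)$ with vertices $\pi_S(o),\pi_S(x),\pi_S(y)$. By (F2), for both values of $c$, the points at distance $(x|y)^c$ from $o$ on the chosen geodesics to $x$ and $y$ project uniformly close to $v$.

If $(x|y)^c\geq h$, then $x^c(h)$ and $y^c(h)$ are uniformly close and precede these points, so $|x^c(h)|\leq|v|+O(1)$. If $(x|y)^c<h$, then they come after these points, so $|x^c(h)|$ and $|y^c(h)|$ are at least $|v|-O(1)$. The first case occurs for some $c$. Hence
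\[|\lambda_h(x)|=|\lambda_h(y)|+O(1)\leq|v|+O(1).\]
By (F2), $\lambda_h(x)$ and $\lambda_h(y)$ lie uniformly close to geodesics from $\pi_S(o)$ to $\pi_S(x)$ and to $\pi_S(y)$. These geodesics fellow travel as far as $v$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cost}
There is $C$ such that the following holds for all $R\geq C$. If a path of length $\ell$ from $x$ to $y$ avoids $B(o,R)$, then there is an integer $h\geq R/C$ with
\[d_{\C(\Sigma)}\bigl(F\lambda_h(x),F\lambda_h(y)\bigr)\leq C\bigl(1+\ell/R^2\bigr).\]
\end{proposition}

\begin{proof}
Let $T=\lfloor R/4K\rfloor$. Choose vertices $x=x_0,\dots,x_N=y$ along the path, with $d(x_i,x_{i+1})\leq T$ and $N\leq\ell/T+1$. Call $(i,i+1)$ the \emph{$i$th step}, and put $p_i^c=(x_i|x_{i+1})^c$. By (F1), for each $i$ there is $c$ with $d_c(o,x_i)\geq3T$. Therefore
\begin{equation}\label{eq:deep}
\max\{p_i^1,p_i^2\}\geq2T\qquad\text{for every step }i.
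\end{equation}

Fix $a>0$ as in Lemma~\ref{lem:hyp}(2), and let $L$ be a large even integer, to be fixed in Claim~\ref{claim:run}. We assume $T\geq L$. Define the \emph{weight} of the $i$th step at depth $h$ to be
\[\omega_i(h)=\sum_{c\,:\;p_i^c\geq h-L}e^{-a(p_i^c-h-L)}.\]
Summing a geometric series gives $\sum_{h\in\mathbb Z}\omega_i(h)\leq W$, where $W=2e^{2aL}/(1-e^{-a})$. So we can fix an integer $h\in(T,2T]$ with
\[\sum_i\omega_i(h)\leq WN/T.\]

Call an interval of indices \emph{light} if its steps have total weight at most $1/2$. Working greedily from the left, we partition $\{0,\dots,N\}$ into light intervals, each of which, except the last, ceases to be light when the next step is added. There are at most $2WN/T+1$ of these intervals. By \eqref{eq:deep} and Lemma~\ref{lem:location}, a step between two of them moves $\lambda_h$ a uniformly bounded distance. Since $N/T\leq\ell/T^2+1$, it suffices to prove that $F\lambda_h$ takes uniformly close values at the two ends of a light interval $I$. We may assume that $I$ has at least one step.

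A \emph{$c$-run} is a maximal subinterval $J\subseteq I$, with at least one step, all of whose steps satisfy $p_i^c\geq h-L$. By \eqref{eq:deep}, every step of $I$ lies in a run. Lemma~\ref{lem:hyp}(2) and lightness give
\begin{equation}\label{eq:inside}
(x_i|x_l)^c\geq h+L\qquad\text{for all }i,l\in J.
\end{equation}
Call $j\in I\setminus J$ a \emph{neighbor} of $J$ if it is adjacent to an end $i$ of $J$. In that case $(x_j|x_i)^c<h-L$ by maximality. Then \eqref{eq:gromov} and \eqref{eq:inside} give
\begin{equation}\label{eq:outside}
(x_j|x_l)^c<h-L+\delta\qquad\text{for all }l\in J.
\end{equation}

\begin{claim}\label{claim:run}
For a suitable uniform $L$, each $c$-run $J$ has a wall $H_J$ such that $x_i$ is beyond $H_J$ for all $i\in J$, while $o$ and $x_j$, for each neighbor $j$ of $J$, are before $H_J$. If the witness $U_J$ of $H_J$ is not $S$, then $d_S(\partial U_J,x_i^c(h))$ is uniformly bounded for all $i\in J$.
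\end{claim}

\begin{proof}
Take $L\geq10\delta$. Fix $l\in J$, and put $u=x_l^c(h-L/2)$ and $v=x_l^c(h+L/2)$. Let $z$ be $o$, or $x_j$ for a neighbor $j$. By \eqref{eq:outside}, a geodesic from $z$ to $v$ in $X_c$ passes close to $u$. By \eqref{eq:inside}, a geodesic from $u$ to $x_i$ passes close to $v$ for each $i\in J$. In both statements, the bound depends only on $\delta$.

By (F2), there is $\kappa$, independent of $L$, such that for each $U\in\X_c$ the function $f=(\pi_U(\cdot)|\pi_U(v))_{\pi_U(u)}$ satisfies
\[f(z)\leq\kappa\qquad\text{and}\qquad f(x_i)\geq d_U(u,v)-\kappa .\]
Since $d_c(u,v)=L$, (F3) lets us fix $L$ so that some $U_J\in\X_c$ has $d_{U_J}(u,v)\geq2\kappa+16M$. Let $H_J=(U_J,t)$ be a wall from $u$ to $v$ with $t$ as close as possible to $d_{U_J}(u,v)/2$. It separates the vertices as required.

If $U_J\neq S$, then by bounded geodesic image $\partial U_J$ is within $E$ of a geodesic from $\pi_S(u)$ to $\pi_S(v)$. The vertices $u$, $v$ and $x_i^c(h)$ are at uniformly bounded distance in $X_c$, so (F2) gives the last assertion.
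\end{proof}

If $I$ is itself a run, then \eqref{eq:inside} and Lemma~\ref{lem:location} finish the proof. Otherwise, cover the steps of $I$ by a minimal family of runs $J_1,\dots,J_s$, listed from left to right, so that $s\geq2$. Consecutive runs share an index, and neither contains the other. They have different colors, since distinct $c$-runs are disjoint.

The run $J_r$ contains the left neighbor of $J_{r+1}$, and $J_{r+1}$ contains the right neighbor of $J_r$. These two vertices, a vertex common to both runs, and $o$ show that $H_{J_r}$ and $H_{J_{r+1}}$ cross. By Lemma~\ref{lem:cross}, the witnesses $U_{J_1},\dots,U_{J_s}$ form a path in $\D$. In particular, none of them is $S$, and all lie in one class $\Omega$.

Take $i\in J_1\cap J_2$. By Claim~\ref{claim:run}, each of $x_i^1(h)$ and $x_i^2(h)$ projects in $\C(S)$ uniformly close to $\partial U_{J_1}$ or $\partial U_{J_2}$. By Lemma~\ref{lem:examples}(1), $F\lambda_h(x_i)$ is therefore uniformly close to $\mu_\Omega$. The first index of $I$ lies in $J_1$, so by \eqref{eq:inside} and Lemma~\ref{lem:location}, the value of $F\lambda_h$ there is also uniformly close to $\mu_\Omega$. The same argument with $J_{s-1}$ and $J_s$ applies to the last index of $I$.
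\end{proof}

\begin{corollary}\label{cor:lower}
Suppose $\bar\phi$ is pseudo-Anosov, and let $\rho>0$. There is $C$ such that, for large $r$, every path from $\phi^{-r}o$ to $\phi^ro$ that avoids $B(o,\rho r)$ has length at least $r^3/C$.
\end{corollary}

\begin{proof}
The orbit $n\mapsto\phi^no$ maps to a quasi-geodesic in $\C(\Sigma)$ \cite[Proposition 4.6]{MM1}. The maps $X\to X_c\to\C(S)\to\C(\Sigma)$ are coarsely Lipschitz, so the orbit is a quasi-geodesic in each of these spaces.

Let $h$ be given by Proposition~\ref{prop:cost} with $R=\rho r$. For $y=\phi^ro$ and either $c$, the distance $d_c(o,y^c(h))$ is bounded below by a positive multiple of $r$. By the Morse lemma, $y^c(h)$ is boundedly close in $X_c$ to $\phi^no$ for some $n\geq r/C'$, where $C'$ is independent of $r$. Likewise, for $x=\phi^{-r}o$, the vertex $x^c(h)$ is boundedly close to $\phi^{-n'}o$ for some $n'\geq r/C'$. So the distance from $F\lambda_h(x)$ to $F\lambda_h(y)$ grows at least linearly in $r$. Proposition~\ref{prop:cost} then shows that $\ell/r^2$ does too.
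\end{proof}

\subsection{The upper bound}

We build detours by passing through a sequence of product regions.

\begin{lemma}\label{lem:product}
There is $\Lambda\geq1$ with the following property. Let $n$ be a wide multicurve, $o\in X$ and $R\geq1$. Any $x,y\in P(n)$ outside $B(o,\Lambda R)$ are joined outside $B(o,R)$ by a path of length at most $\Lambda(d(o,x)+d(o,y))$.
\end{lemma}

\begin{proof}
View $P(n)$, up to a uniform quasi-isometry, as a product of two unbounded connected graphs. If $P(n)$ misses $B(o,R)$, take a shortest path in $P(n)$. Otherwise, choose $(b_1,b_2)\in P(n)\cap B(o,R)$. There is a uniform $C$ such that a point of $P(n)$ is outside $B(o,R)$ as soon as one of its coordinates is at least $CR$ from the corresponding $b_i$. Choose $e_i$ at distance $\lceil CR\rceil$ from $b_i$.

If $\Lambda$ is large, some coordinate of $x$ is at least $CR$ from the corresponding $b_i$. Keep it fixed while moving the other coordinate to that of $(e_1,e_2)$, and then move it as well. Join $y$ to $(e_1,e_2)$ in the same way.
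\end{proof}

Fix a dividing multicurve $m$ and a vertex $x_0\in P(m)$. Let $Y$ be the component of $S\setminus m$ that contains $\partial S$. Let $z\in\Push(S)$ push the boundary along a loop that fills the capped copy of $Y$. By Kra's theorem \cite{Kra}, $z$ is pseudo-Anosov on $Y$. Thus $z$ fixes $m$, and $j\mapsto z^jx_0$ is a quasi-geodesic in $P(m)$.

We will repeatedly use the following observation. The product region of a wide multicurve is connected and unbounded. So if it comes within $AR$ of $o$, where $A\geq\Lambda$, then it has a vertex whose distance from $o$ lies in $[\Lambda R,(A+1)R]$.

\begin{lemma}\label{lem:move}
For each $q\in\mcg(S)$ and $A\geq\Lambda$ there is $C$ with the following property. Let $o\in X$, $R\geq1$ and $f\in\mcg(S)$ satisfy $d(o,fx_0)\leq AR$. Let $x\in P(fm)$ and $y\in P(fqm)$ have distances from $o$ in $[\Lambda R,AR]$. Then $x$ and $y$ are joined outside $B(o,R)$ by a path of length at most $CR^2$. If $F(qm)=F(m)$, the length can be taken to be at most $CR$.
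\end{lemma}

\begin{proof}
Suppose first that $F(qm)=F(m)$. Fix a sequence $m=n_0,\dots,n_s=qm$ as in Lemma~\ref{lem:examples}(3). Each intersection $P(fn_i)\cap P(fn_{i+1})$ is the product region of a wide multicurve, and its distance from $fx_0$ is bounded in terms of $q$. So it has a vertex whose distance from $o$ is at least $\Lambda R$ and is $O(R)$. Now apply Lemma~\ref{lem:product} in each $P(fn_i)$.

For general $q$, choose $j\geq1$, with $j=O(R)$, such that
\[d(x_0,z^jx_0)\geq(A+\Lambda)R+d(x_0,qx_0).\]
A geodesic from $fz^jx_0\in P(fm)$ to $fz^jqx_0\in P(fz^jqm)$ has length $d(x_0,qx_0)$ and avoids $B(o,\Lambda R)$. Lemma~\ref{lem:product} joins $x$ to its first endpoint by a path of length $O(R)$.

Put $z'=q^{-1}zq$, so that $fz^jq=fq(z')^j$. Since $z'\in\Push(S)$, we have $F(z'm)=F(m)$. The vertices $fq(z')^ix_0$, for $0\leq i\leq j$, all lie within $O(R)$ of $o$. Applying the first case $j$ times, with $z'$ in place of $q$ and a larger $A$, joins the second endpoint to $y$. The total length is $O(jR)=O(R^2)$.
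\end{proof}

\begin{proposition}\label{prop:upper}
The axis in $X$ of any pseudo-Anosov $\phi$ has at most cubic divergence. If $\bar\phi$ fixes $F(m)$ for some dividing multicurve $m$, for instance if $\phi\in\Push(S)$, then the divergence is at most quadratic.
\end{proposition}

\begin{proof}
In the second case, use this $m$ in the constructions above. Moving the base vertex a bounded distance does not affect the rate, so take $o=x_0$. Choose $\tau>0$ with $d(o,\phi^no)\geq\tau|n|$ for all $n$. Let $\rho<\tau$, $R=\rho r$ and $s=\lceil\Lambda r\rceil$.

For large $r$, following the orbit joins $\phi^{\pm r}o$ to $\phi^{\pm s}o$ outside $B(o,R)$, by paths of length $O(r)$. The vertices $\phi^{\pm s}o\in P(\phi^{\pm s}m)$ lie outside $B(o,\Lambda R)$, and all $\phi^io$ with $|i|\leq s$ lie within $O(R)$ of $o$. Apply Lemma~\ref{lem:move} with $q=\phi$ and $f=\phi^i$, for $-s\leq i<s$. The total length is $O(r^3)$ in general, and $O(r^2)$ if $F(\phi m)=F(m)$.
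\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(2) and (3)]
The inclusion $\sep(S)\to X$ is an equivariant quasi-isometry, so these follow from Proposition~\ref{prop:upper} and Corollary~\ref{cor:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
For the lower bound, apply Corollary~\ref{cor:lower} to a lift $\phi$ of any pseudo-Anosov of $\Sigma$. The upper bound is stated in \cite{Sul1}, and we include a proof using Lemma~\ref{lem:move}.

The pants graph has finitely many orbits of vertices and edges. Each vertex stabilizer is a finite extension of the abelian group generated by the twists about the curves of that vertex. Every Dehn twist is conjugate to a twist about a curve of $x_0$, because $x_0$ has both separating and non-separating curves. Reading along an edge path, we therefore obtain a finite set $Q\subset\mcg(S)$ with the following property. Each $f^{-1}f'$ is a product of $O(d(fx_0,f'x_0)+1)$ elements, each of which lies in $Q$ or is a power of a twist about a curve of $x_0$. These twists fix both $x_0$ and $m$.

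Now let $d(x,y)\leq r$, and let $o$ be a vertex. If $d(o,x)\geq2r$, a geodesic from $x$ to $y$ avoids the forbidden ball. Otherwise, this ball lies in $B(o,R)$ with $R=3r$. Choose $f,f'$ with $fx_0$ and $f'x_0$ uniformly close to $x$ and $y$.

The orbit $j\mapsto fz^jx_0$ is a uniform bi-infinite quasi-geodesic in $P(fm)$. If $\rho$ is small and $\kappa$ is large, its two halves cannot both come close to the forbidden ball. Following a half that does not, we join $x$ to a vertex of $P(fm)$ outside $B(o,\Lambda R)$ by a permitted path of length $O(r)$. Do the same for $y$ and $P(f'm)$.

Write $f^{-1}f'$ as a product of $O(r)$ elements as above. The corresponding translates of $x_0$ stay within $O(r)$ of $o$. A twist factor does not change the product region. A factor in $Q$ costs $O(r^2)$ by Lemma~\ref{lem:move}. The total length is $O(r^3)$. The statement for the Weil--Petersson metric follows from Brock's quasi-isometry \cite{Bro}.
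\end{proof}

\begin{remark}\label{rem:infinite}
The last argument has no analogue for $\sep(S_{g,1})$. Let $x$ be a vertex at distance $r\geq2$ from a separating curve $\alpha$, and let $T_\alpha$ be the Dehn twist about $\alpha$. Then $d(x,T_\alpha^Nx)\leq2r$ for every $N$. If a path from $x$ to $T_\alpha^Nx$ stays at distance at least 2 from $\alpha$, then all of its vertices intersect $\alpha$. Each edge then changes the annular projection to $\alpha$ by a bounded amount, so the length of the path tends to infinity with $N$. The divergence function of $\sep(S_{g,1})$ is therefore infinite for large $r$.
\end{remark}

\end{document}
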